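\documentclass[a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb, amsthm, amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title[The Q-form classification by direct surgery]{The Q-form classification of simply-connected $4k$-manifolds by direct surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be even and let $B$ be a simply-connected space with $H_q(B)$ free. Nagy proved that a normal bordism between two normal $(q{-}1)$-smoothings of $2q$-manifolds over $B$ is bordant to an h-cobordism whenever their Q-forms are isomorphic. His proof develops a new theory of surgery obstructions. We give a short proof that uses no surgery obstruction. Three rounds of surgeries on $q$-spheres, each controlled by Poincar\'e duality, turn the bordism into an h-cobordism, which moreover induces the given isomorphism modulo torsion.
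\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Kreck's modified surgery \cite{kreck99} reduces the classification of $2q$-manifolds, up to connected sum with copies of $S^q \times S^q$, to a bordism problem. When $q$ is even, further invariants are needed to remove these summands, even for simply-connected manifolds. Nagy \cite{nagy24} showed that under a freeness assumption one invariant suffices. The purpose of this paper is to give an elementary proof of his theorem.

Let $q \geq 2$ be even. For a closed oriented $2q$-manifold $M$ and a map $f : M \to B$, the invariant is the \emph{Q-form} $E_q(M,f)$: the group $H_q(M)$, equipped with the intersection form and the homomorphism $f_* : H_q(M) \to H_q(B)$. An \emph{isomorphism} $E_q(M_0,f_0) \to E_q(M_1,f_1)$ is a group isomorphism $I : H_q(M_0) \to H_q(M_1)$ that preserves intersection numbers and satisfies $f_{1*} \circ I = f_{0*}$. The terminology of normal maps is recalled in Section \ref{ss:nm}.

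\begin{thm}[{Nagy \cite[Theorem 1.1]{nagy24}}] \label{thm:main}
Let $q \geq 2$ be even, and let $M_0$ and $M_1$ be closed oriented simply-connected $2q$-manifolds whose normal $(q{-}1)$-types have free $q$th homology. The following are equivalent:

a) $M_0$ and $M_1$ are diffeomorphic (h-cobordant, if $q=2$) as oriented manifolds.

b) $M_0$ and $M_1$ have a common normal $(q{-}1)$-type, and over it they have normal $(q{-}1)$-smoothings which are normally bordant and whose Q-forms are isomorphic.
\end{thm}

This is a consequence of the following more precise statement.

\begin{thm} \label{thm:qfc}
Let $q \geq 2$ be even, and let $\xi$ be a stable vector bundle over a simply-connected space $B$ with $H_q(B)$ free. For $i=0,1$ let $f_i : M_i \to B$ be a normal $(q{-}1)$-smoothing over $(B,\xi)$ of a closed oriented $2q$-manifold, and let $I : E_q(M_0,f_0) \to E_q(M_1,f_1)$ be an isomorphism.

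Then every normal bordism $F_0 : W_0 \to B$ between $f_0$ and $f_1$ is normally bordant, rel boundary, to a normal bordism $F : W \to B$ with $W$ an h-cobordism. Moreover, $W$ can be chosen so that the isomorphism $H_q(M_0) \cong H_q(W) \cong H_q(M_1)$ agrees with $I$ modulo torsion.
\end{thm}

Without its last sentence this is \cite[Theorem 1.2]{nagy24}, a case of Crowley's Q-form conjecture \cite[Problem 11]{problems}. If $H_{q-1}(B)$ is also free, then $\Tor H_q(M_i) \cong \Tor H_{q-1}(M_i) = 0$, so $W$ induces $I$ exactly. Thus we also obtain Nagy's later realisation theorem \cite[Theorem 1.1]{nagy26}. His description of the isomorphisms that can be realised exactly in the presence of torsion \cite[Theorem 1.2]{nagy26} is finer, and we do not reprove it.

\subsection{Background}

To our knowledge the only previous proof of Theorems \ref{thm:main} and \ref{thm:qfc} is Nagy's. It assigns to a normal bordism a quasi-formation, built from a neighbourhood of a $q$-skeleton, and regards it as an element of an extended $\ell$-monoid. One has to show that this element is well-defined, that it is a bordism invariant, and that algebraic equivalences are realised by surgeries. The element is then computed using an addition formula in the monoid and the vanishing of an extended L-group, which in turn rests on $L_{2q+1}(\Z)=0$. The results of \cite{nagy26} use a two-sided refinement of this theory.

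Our proof is modelled instead on the way Kervaire and Milnor \cite[Section 5]{KM63} kill the middle homology of an odd-dimensional manifold; see also Wall \cite{wall62}. We take from them the comparison of two manifolds through the exterior of the surgery sphere, and the separate treatment of torsion and primitive classes. The idea that the graph of an isometry should be made to bound goes back to Wall's construction of h-cobordisms between simply-connected $4$-manifolds \cite{wall64}; see also Kreck \cite{kreck01} on realising isometries in that dimension. The graph appears algebraically in \cite{nagy24} as the anti-diagonal lagrangian. What we add is that the graph can be made to bound by surgery on its own generators (Lemma \ref{lem:iso}), after which the method of Kervaire and Milnor applies relative to the boundary.

\subsection{Outline of the proof}

We first make the bordism $W$ $q$-connected over $B$. We then perform three rounds of surgeries on $q$-spheres.
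\begin{enumerate}
\item Surgery on the classes $x-I(x)$, for generators $x$ of $H_q(M_0)$, makes $x$ and $I(x)$ homologous in $W$.
\item Surgery on torsion classes preserves this property and makes $H_q(W)$ free. Now $H_q(M_0)$ and $H_q(M_1)$ have the same image $J$ in $H_q(W)$, and duality forces $H_q(W)/J$ to be free.
\item Surgery on basis elements of $H_q(W)/J$ kills this group and leaves an h-cobordism.
\end{enumerate}

Apart from basic algebraic topology, the proof of Theorem \ref{thm:qfc} uses only surgery below the middle dimension (Theorem \ref{thm:below}). In particular it uses no result of \cite{nagy24, nagy26} and no computation of L-groups.

Section \ref{s:prelim} recalls the standard facts we need. Section \ref{s:one} analyses a single surgery, Section \ref{s:rounds} carries out the three rounds, and Section \ref{s:proof} deduces the theorems. Throughout, manifolds are smooth and compact, homology has integer coefficients, and $q \geq 2$ is even.

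\section{Preliminaries} \label{s:prelim}

\subsection{Normal maps} \label{ss:nm}

A \emph{normal map} over $(B,\xi)$ is a map $f : M \to B$ together with a bundle map over $f$ from the stable normal bundle of $M$ to $\xi$. It is a \emph{normal $(q{-}1)$-smoothing} if $f$ is $q$-connected, that is, bijective on $\pi_j$ for $j<q$ and surjective on $\pi_q$. If in addition the classifying map $B \to BO$ is injective on $\pi_q$ and bijective on $\pi_j$ for $j>q$, then $(B,\xi)$ is the \emph{normal $(q{-}1)$-type} of $M$. It exists and is unique up to homotopy equivalence \cite[Section 2]{kreck99}.

Our spaces $B$ are simply-connected. We orient $\xi$ and take normal maps to respect orientations. A \emph{normal bordism} between $f_0$ and $f_1$ is a normal map $F : W \to B$ that extends them, where $\partial W = M_0 \sqcup (-M_1)$. By a \emph{surgery} on $W$ we always mean a surgery in the interior of $W$ together with an extension of the normal map over its trace. It does not change the normal bordism class rel boundary.

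\begin{thm}[{\cite[Proposition 4 and Lemma 2]{kreck99}}] \label{thm:below}
Let $F : W \to B$ be a normal map from a $(2q{+}1)$-manifold.

a) If $B$ is connected and has a finite $q$-skeleton, then finitely many surgeries make $F$ $q$-connected.

b) Every element of $\Ker(\pi_q(W) \to \pi_q(B))$ is represented by an embedding $S^q \times D^{q+1} \to \interior W$ along which a surgery can be performed.
\end{thm}

\subsection{Classes that bound}

We write $u \cdot v$ for the intersection number of $u,v \in H_q(N)$, where $N$ is a closed oriented $2q$-manifold. It is the value of the Poincar\'e dual of $u$ on $v$, and it is symmetric because $q$ is even. The form is unimodular: every homomorphism $H_q(N) \to \Z$ is of the form $v \mapsto u \cdot v$, and this homomorphism vanishes exactly when $u$ is torsion.

Let $Y$ be an oriented $(2q{+}1)$-manifold. We say that $u \in H_q(\partial Y)$ \emph{bounds in $Y$} if its image in $H_q(Y)$ is zero.

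\begin{lem} \label{lem:dual}
a) A class $u \in H_q(\partial Y)$ bounds in $Y$ if and only if its Poincar\'e dual extends to a class in $H^q(Y)$.

b) If $u$ bounds in $Y$, then the homomorphism $v \mapsto u \cdot v$ factors through $H_q(\partial Y) \to H_q(Y)$.

c) If $u$ and $v$ both bound in $Y$, then $u \cdot v = 0$.
\end{lem}

\begin{proof}
Poincar\'e--Lefschetz duality identifies the boundary map $H_{q+1}(Y,\partial Y) \to H_q(\partial Y)$, up to sign, with the restriction $H^q(Y) \to H^q(\partial Y)$. This proves a). Evaluating an extension of the dual of $u$ gives b), and b) implies c).
\end{proof}

\section{The effect of a single surgery} \label{s:one}

In this section and the next we fix $B$, $\xi$, $f_0$, $f_1$ and $I$ as in Theorem \ref{thm:qfc}, and $F : W \to B$ denotes a $q$-connected normal bordism between $f_0$ and $f_1$. Then $W$ and the $M_i$ are simply-connected. Let $\iota_i : H_q(M_i) \to H_q(W)$ be induced by the inclusion. Since $f_i$ and $F$ are both bijective on $H_j$ for $j<q$, so is the inclusion $M_i \to W$. Hence
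\begin{equation} \label{eq:rel}
H_j(W,M_i) = 0 \ \text{ for } j<q, \qquad H_q(W,M_i) = H_q(W)/\Image \iota_i .
\end{equation}

\subsection{Surgery on a homology class}

Suppose that $a \in H_q(W)$ and $F_*(a)=0$. Then $a$ comes from $H_{q+1}(B,W)$, which is isomorphic to $\pi_{q+1}(B,W)$ by the relative Hurewicz theorem. So $a$ is represented by an element of $\Ker(\pi_q(W) \to \pi_q(B))$. By Theorem \ref{thm:below} b) we can perform a surgery along an embedded $S^q \times D^{q+1}$ representing $a$. We call this a \emph{surgery on $a$}, and denote its result by $F' : W' \to B$.

Let $X = W \setminus \interior(S^q \times D^{q+1})$, so that $\partial X = \partial W \sqcup (S^q \times S^q)$. Let $\ell = [S^q \times *]$ and $m = [* \times S^q]$. Then $H_q(\partial X)$ is the orthogonal sum of $H_q(\partial W)$ and $\Z\ell \oplus \Z m$, and with a suitable orientation of $m$ we have
\[
\ell \cdot \ell = m \cdot m = 0, \qquad \ell \cdot m = m \cdot \ell = 1 .
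\]
We use the same symbol for a class in $H_q(\partial X)$ and for its images, and state in which group each equation holds.

The manifold $W$ is obtained from $X$ by attaching a $(q{+}1)$-cell along $* \times S^q$ and then a $(2q{+}1)$-cell. The same holds for $W'$ with $S^q \times *$ in place of $* \times S^q$. Therefore
\begin{equation} \label{eq:surg}
H_q(W) = H_q(X)/\langle m \rangle, \qquad H_q(W') = H_q(X)/\langle \ell \rangle, \qquad \ell = a \ \text{ in } H_q(W).
\end{equation}
It also follows that the inclusions of $X$ into $W$ and $W'$ are bijective on $\pi_j$ for $j<q$. As $F'|_X \simeq F|_X$, the map $F'$ is bijective on these groups, and it is surjective on $\pi_q$ because $f_0$ is. So $F'$ is again $q$-connected.

\subsection{Two kinds of surgery}

We keep the above notation. The first lemma controls the first two rounds of surgeries, and the second lemma controls the third.

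\begin{lem} \label{lem:iso}
Suppose that $na = \delta$ in $H_q(W)$, where $n \geq 1$ and $\delta \in H_q(\partial W)$ satisfies $\delta \cdot \delta = 0$. Then

a) $n\ell = \delta$ in $H_q(X)$.

b) If $u \in H_q(\partial W)$ bounds in $W$ and $u \cdot \delta = 0$, then $u$ bounds in $W'$.

c) $m$ has infinite order in $H_q(X)$.
\end{lem}

\begin{proof}
By \eqref{eq:surg} there is an integer $s$ such that $n\ell - \delta - sm$ bounds in $X$. By Lemma \ref{lem:dual} c) its self-intersection, which is $-2ns$, vanishes. So $s=0$, which proves a).

Now suppose that $u \in H_q(\partial W)$, $u \cdot \delta = 0$ and $u = tm$ in $H_q(X)$ for some integer $t$. Then $n\ell - \delta$ and $u - tm$ both bound in $X$, so
\[
0 = (n\ell - \delta) \cdot (u - tm) = -nt ,
\]
and $t=0$. Taking $u=0$ gives c). If $u$ is as in b), then such a $t$ exists by \eqref{eq:surg}, so $u$ bounds in $X$, and hence in $W'$.
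\end{proof}

\begin{lem} \label{lem:prim}
Suppose that there is a homomorphism $h : H_q(W) \to \Z$ that vanishes on $\Image \iota_0$ and $\Image \iota_1$ and satisfies $h(a)=1$. Then for each $i \in \{0,1\}$ there is a torsion class $z_i \in H_q(M_i)$ such that $m = z_i$ in $H_q(X)$.
\end{lem}

\begin{proof}
By \eqref{eq:rel} and the universal coefficient theorem, $h$ is given by evaluation of a class in $H^q(W,M_{1-i})$. Restrict this class to $\partial X$ and let $w \in H_q(\partial X)$ be the Poincar\'e dual of the restriction. By Lemma \ref{lem:dual} a), $w$ bounds in $X$. By construction, $w \cdot v = h(v)$ for all $v \in H_q(\partial X)$, and the component of $w$ in $H_q(M_{1-i})$ is zero.

The component of $w$ in $H_q(M_i)$ is orthogonal to all of $H_q(M_i)$, so it is torsion; call it $-z_i$. Since $w \cdot \ell = 1$ and $w \cdot m = 0$, the component in $H_q(S^q \times S^q)$ is $m$. Thus $w = m - z_i$.
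\end{proof}

\section{Simplifying the bordism} \label{s:rounds}

\begin{defin}
Let $\Delta = \{ (x,-I(x)) \mid x \in H_q(M_0) \} \leq H_q(M_0) \oplus H_q(M_1) = H_q(\partial W)$.
\end{defin}

Since $\partial W = M_0 \sqcup (-M_1)$ and $I$ is an isomorphism of Q-forms, we have
\begin{equation} \label{eq:delta}
\delta \cdot \delta' = 0 \quad \text{and} \quad F_*(\delta) = 0 \qquad \text{for all } \delta, \delta' \in \Delta .
\end{equation}

\subsection{Making the graph bound}

\begin{prop} \label{prop:graph}
After finitely many surgeries, every element of $\Delta$ bounds in $W$.
\end{prop}

\begin{proof}
Let $\delta_1, \ldots, \delta_r$ generate $\Delta$, and suppose that $\delta_1, \ldots, \delta_{j-1}$ already bound in $W$. By \eqref{eq:delta} we can perform a surgery on the image $a \in H_q(W)$ of $\delta_j$, and Lemma \ref{lem:iso} applies with $n=1$ and $\delta = \delta_j$. By part a), $\delta_j = \ell$ in $H_q(X)$, so $\delta_j$ bounds in $W'$. By part b) and \eqref{eq:delta}, the classes $\delta_1, \ldots, \delta_{j-1}$ also bound in $W'$. The claim follows by induction on $j$.
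\end{proof}

\subsection{Removing torsion}

\begin{prop} \label{prop:tors}
After finitely many surgeries, every element of $\Delta$ bounds in $W$ and $H_q(W)$ is free.
\end{prop}

\begin{proof}
By Proposition \ref{prop:graph} we may assume that every element of $\Delta$ bounds in $W$. Suppose that $a \in H_q(W)$ has finite order $n>1$. Since $H_q(B)$ is free, $F_*(a)=0$, so we can perform a surgery on $a$. We apply Lemma \ref{lem:iso} with $\delta=0$.

By part b), every element of $\Delta$ bounds in $W'$. By part c) and \eqref{eq:surg}, $\Tor H_q(X)$ injects into $\Tor H_q(W)$. By part a), $\ell$ is a torsion element of $H_q(X)$, and it is nonzero because it maps to $a$. Hence $\Tor H_q(W') = (\Tor H_q(X))/\langle \ell \rangle$ has fewer elements than $\Tor H_q(W)$. Repeating this step finitely many times removes all torsion.
\end{proof}

\subsection{Removing the free part}

The last round of surgeries preserves the following weaker condition.

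\begin{defin} \label{def:bal}
We call $W$ \emph{balanced of rank $r$} if
\begin{enumerate}
\item $\iota_0$ and $\iota_1$ have the same image $J$;
\item $H_q(W)/J$ is free of rank $r$;
\item every element of $\Delta$ is torsion in $H_q(W)$.
\end{enumerate}
\end{defin}

Condition (3) is needed only for the last sentence of Theorem \ref{thm:qfc}.

\begin{lem} \label{lem:bal}
If every element of $\Delta$ bounds in $W$ and $H_q(W)$ is free, then $W$ is balanced.
\end{lem}

\begin{proof}
We have $\iota_0 = \iota_1 \circ I$, which gives (1) and (3). For (2), suppose that $nb = \iota_0(x)$, where $n \geq 1$, $b \in H_q(W)$ and $x \in H_q(M_0)$. We need to show that $b \in J$.

For any $y \in H_q(M_0)$ the class $(y,-I(y))$ bounds in $W$. So by Lemma \ref{lem:dual} b) there is a homomorphism $h_y : H_q(W) \to \Z$ with $y \cdot x = h_y(\iota_0(x)) = n\,h_y(b)$. Thus $y \cdot x$ is divisible by $n$ for every $y$. By unimodularity there is an $x' \in H_q(M_0)$ such that $x - nx'$ is torsion. Then $b - \iota_0(x')$ is torsion, hence zero.
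\end{proof}

\begin{prop} \label{prop:free}
If $W$ is balanced of rank $r>0$, then one surgery makes it balanced of rank $r-1$.
\end{prop}

\begin{proof}
Choose $a \in H_q(W)$ that maps to a member of a basis of $H_q(W)/J$. Since $f_0$ is $q$-connected, $F_* \circ \iota_0 = f_{0*}$ is surjective, so after changing $a$ by an element of $J$ we have $F_*(a)=0$. Perform a surgery on $a$. Lemma \ref{lem:prim} applies, with $h$ the coordinate function of the chosen basis element.

By that lemma, the images of $H_q(M_0)$ and $H_q(M_1)$ in $H_q(X)$ both contain $m$. Both of them project onto $J$ in $H_q(X)/\langle m \rangle = H_q(W)$, so both are equal to the preimage $\tilde{J}$ of $J$. Consequently $H_q(M_0)$ and $H_q(M_1)$ have the same image $J'$ in $H_q(W')$, and by \eqref{eq:surg}
\[
H_q(W')/J' \cong H_q(X)/(\tilde{J} + \langle \ell \rangle) \cong H_q(W)/(J + \langle a \rangle) \cong \Z^{r-1} .
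\]
The lemma also shows that $m$ is torsion in $H_q(X)$. So the elements of $\Delta$, which are torsion in $H_q(X)/\langle m \rangle$, are torsion in $H_q(X)$, and hence in $H_q(W')$.
\end{proof}

\section{Proofs of the main theorems} \label{s:proof}

\begin{proof}[Proof of Theorem \ref{thm:qfc}]
Since $f_0$ is $q$-connected, $B$ is weakly equivalent to a complex obtained from $M_0$ by attaching cells of dimension greater than $q$, which has a finite $q$-skeleton. So by Theorem \ref{thm:below} a), surgeries on $F_0$ produce a $q$-connected normal bordism $F : W \to B$. By Proposition \ref{prop:tors} and Lemma \ref{lem:bal}, further surgeries make $W$ balanced, and by Proposition \ref{prop:free} we can reduce its rank to $0$.

Now $\iota_0$ and $\iota_1$ are surjective, so by \eqref{eq:rel} we have $H_j(W,M_i)=0$ for $j \leq q$ and $i=0,1$. For $j>q$, duality and the universal coefficient theorem give
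\[
H_j(W,M_i) \cong H^{2q+1-j}(W,M_{1-i}) = 0 .
\]
As $W$, $M_0$ and $M_1$ are simply-connected, Whitehead's theorem shows that $W$ is an h-cobordism. Finally, by condition (3) of Definition \ref{def:bal}, $\iota_1^{-1}\iota_0(x) - I(x)$ is torsion for every $x \in H_q(M_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume b), and let $(B,\xi)$ be the common normal $(q{-}1)$-type. Then $\pi_1(B) \cong \pi_1(M_0)$ is trivial and $H_q(B)$ is free, so Theorem \ref{thm:qfc} gives an oriented h-cobordism between $M_0$ and $M_1$. If $q>2$, it is a product by Smale's theorem that simply-connected h-cobordisms of dimension at least $6$ are trivial \cite[Theorem 9.1]{milnor65}.

Conversely, if a) holds, then there is an oriented h-cobordism $W$ between $M_0$ and $M_1$. Let $f_0$ be a normal $(q{-}1)$-smoothing of $M_0$ over its normal $(q{-}1)$-type $(B,\xi)$. As $W$ deformation retracts onto $M_0$, $f_0$ extends to a normal map $W \to B$. Its restriction $f_1$ to $M_1$ is $q$-connected, so $(B,\xi)$ is also the normal $(q{-}1)$-type of $M_1$. The isomorphism $I = \iota_1^{-1}\iota_0$ satisfies $f_{1*} \circ I = f_{0*}$. It preserves intersection numbers by Lemma \ref{lem:dual} c), because the classes $(x,-I(x))$ bound in $W$.
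\end{proof}

\begin{rem}
The freeness of $H_q(B)$ in Theorem \ref{thm:qfc} can be weakened to the condition that $f_{0*}$ maps $\Tor H_q(M_0)$ onto $\Tor H_q(B)$. Freeness was used only in Proposition \ref{prop:tors}. In general, its proof lets us continue until $F_*$ is injective on $\Tor H_q(W)$. Under the weaker condition, every $t \in \Tor H_q(W)$ then satisfies $F_*(t) = F_*(\iota_0(t_0))$ for some $t_0 \in \Tor H_q(M_0)$, so $t = \iota_0(t_0)$. Thus $\Tor H_q(W) \leq J$, which is all that the last step in the proof of Lemma \ref{lem:bal} requires. The rest of the argument is unchanged.
\end{rem}

\end{document}
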